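\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the pathwise\\ Burkholder--Davis--Gundy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two pathwise Davis inequalities of Beiglb\"ock and Siorpaes, with their hedging strategy and with no loss in the constants. Both come from a summation by parts and one elementary estimate, used twice with the running maximum and the square function exchanged. The Burkholder--Davis--Gundy inequalities for $1\le p<\infty$ follow.

\medskip
\noindent\emph{Keywords:} Burkholder--Davis--Gundy; Davis inequality; pathwise hedging.
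\end{abstract}

\section{Introduction}

This note concerns the comparison between the maximum of a path and its quadratic variation. For real sequences $(x_n)$, $(h_n)$ put $\Delta x_n:=x_{n+1}-x_n$ and
\[
x_n^*:=\max_{k\le n}|x_k|,\qquad
[x]_n:=x_0^2+\sum_{k=0}^{n-1}(\Delta x_k)^2,\qquad
(h\cdot x)_n:=\sum_{k=0}^{n-1}h_k\,\Delta x_k .
\]
We read $0/0$ as $0$. For martingales, the comparison takes the following classical form.

\begin{theorem}\label{BDG}
Let $1\le p<\infty$. There are finite constants $a_p,b_p$, depending only on $p$, such that all martingales $(X_n)_{n=0}^N$ satisfy
\begin{equation}\tag{BDG}
\E[X]_N^{p/2}\le a_p\,\E (X_N^*)^p,\qquad \E (X_N^*)^p\le b_p\,\E[X]_N^{p/2}.
\end{equation}
\end{theorem}

The theorem goes back to Burkholder \cite{Bu66} for $p>1$ and to Davis \cite{Da70} for $p=1$; see also Burkholder and Gundy \cite{BuGu70}.

\paragraph{Trajectorial inequalities.}
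Beiglb\"ock and Siorpaes discovered that Theorem~\ref{BDG} can be traced back to a statement about arbitrary sequences. This is their main result \cite[Theorem~1.2]{BeSi15}.

\begin{theorem}\label{Davis}
For any real $x_0,\dots,x_N$, the strategy $h_n:=x_n/\sqrt{[x]_n+(x_n^*)^2}$ satisfies
\begin{equation}\label{eq:Davis}
\sqrt{[x]_N}\le 3x_N^*-(h\cdot x)_N,\qquad x_N^*\le 6\sqrt{[x]_N}+2(h\cdot x)_N .
\end{equation}
\end{theorem}

Along the paths of a martingale, this strategy is adapted and bounded by $1$, so its gains have mean zero. Hence \eqref{eq:Davis} gives (BDG) for $p=1$.

The proof in \cite{BeSi15} introduces two special functions of three variables and verifies a one-step inequality for each by calculus, in seven cases altogether. Our aim is to replace that verification by a single application of $2uv\le u^2+v^2$, which serves both halves of \eqref{eq:Davis}. What makes this possible is a consequence of the triangle inequality: however large the step from $x_n$ to $x_{n+1}$,
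\begin{equation}\label{eq:intro}
\Bigl|\,x_{n+1}^*-\sqrt{[x]_{n+1}}\,\Bigr|\le\sqrt{[x]_n+(x_n^*)^2}.
\end{equation}

Section~\ref{sec:history} reviews earlier proofs, and Section~\ref{sec:heur} motivates ours. Section~\ref{sec:Davis} contains the whole proof of Theorem~\ref{Davis}. In Section~\ref{sec:BG} we pass to $p>1$ by Garsia's argument and complete the proof of Theorem~\ref{BDG}. Section~\ref{sec:const} is a supplement on the constant for $p>1$, and neither theorem depends on it.

\section{History of the pathwise Davis inequalities}\label{sec:history}

Pathwise martingale inequalities grew out of Hobson's work on robust hedging \cite{Ho98}. Doob's inequalities were treated in this way in \cite{ABPST13}, and the Burkholder--Davis--Gundy inequalities in \cite{BeSi15}. The traditional proof of the latter uses the Davis decomposition and stopping times; see \cite{ZK24} for a concise account.

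Special functions also give proofs of Davis' inequalities, one direction at a time. Burkholder \cite{Bu02} obtained the optimal constant $a_1=\sqrt3$, and the estimates of Os\c{e}kowski \cite{Os05} give $b_1=4$. Building on Burkholder's function, Wollgast and Zorin-Kranich \cite{WoZK21} proved a version of the first inequality in \eqref{eq:Davis} with constant $\sqrt3$, for the different strategy $x_n/(\sqrt3\,x_n^*)$. They do not treat the second inequality. We do not compete with these constants.

The argument closest to ours is due to Siorpaes \cite[Section~3]{Si15}, who extends \cite[Section~4]{BeSi15}. For \emph{continuous} semimartingales and the integrand $X/(\sqrt{[X]}\vee X^*)$, he replaces $X^2$ by $(X^*)^2$ in It\^o's formula, bounds the resulting expression on both sides by exchanging the roles of $X^*$ and $\sqrt{[X]}$, and then estimates the error of the replacement. Our proof has the same outline. For paths with jumps, \cite{Si15} relies on Theorem~\ref{Davis} as proved in \cite{BeSi15}. Our contribution is \eqref{eq:intro} together with Lemma~\ref{key}, which show that the symmetry survives jumps.

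\section{Heuristics for the symmetry between the two inequalities}\label{sec:heur}

This section is motivation only. Think of a continuous path $x$, and write $m=x^*$, $s=\sqrt{[x]}$ and $r=\sqrt{m^2+s^2}$. It\^o's formula splits the gain of the strategy $h=x/r$ into two parts:
\[
h\,dx=\frac{d(m^2-s^2)}{2r}-\frac{d(m^2-x^2)}{2r}.
\]
The second part is handled by integration by parts, because $m^2-x^2$ is nonnegative and vanishes whenever $m$ grows. The first part changes sign when $m$ and $s$ are exchanged. Since $r\,dr=m\,dm+s\,ds$, it satisfies
\[
dr+\frac{d(m^2-s^2)}{2r}=\frac{2m}{r}\,dm\le 2\,dm,\qquad
dr-\frac{d(m^2-s^2)}{2r}=\frac{2s}{r}\,ds\le 2\,ds .
\]
For general increasing sequences such bounds fail with any constant: if $m$ alone jumps by a large amount $t$, the first expression grows like $t^2$. But a large jump of $x$ raises $m$ and $s$ by nearly the same amount, so the quadratic terms cancel. Inequality \eqref{eq:intro} expresses this fact symmetrically, and the only cost of the jumps will be that $2$ becomes $1+\sqrt2$.

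\section{Davis inequality}\label{sec:Davis}

From now on we write
\[
m_n:=x_n^*,\qquad s_n:=\sqrt{[x]_n},\qquad r_n:=\sqrt{m_n^2+s_n^2},\qquad \gamma:=1+\sqrt2,
\]
so that $h_n=x_n/r_n$. We shall prove
\begin{equation}\label{eq:strong}
s_N\le\gamma\, m_N-(h\cdot x)_N,\qquad m_N\le(2\gamma+1)\,s_N+2(h\cdot x)_N .
\end{equation}
This implies \eqref{eq:Davis}, since $\gamma<3$ and $2\gamma+1<6$. The constant $\gamma$ in the first inequality is also obtained in \cite[Section~5]{BeSi15}.

\begin{lemma}\label{key}
Let $a,b,a',b'\ge0$, and put $r:=\sqrt{a^2+b^2}$, $r':=\sqrt{a'^2+b'^2}$. If $r>0$ and $a\le a'\le b'+r$, then
\begin{equation}\label{eq:key}
r'-r+\frac{(a'^2-b'^2)-(a^2-b^2)}{2r}\le\gamma\,(a'-a).
\end{equation}
\end{lemma}

We first deduce the theorem, and then check the lemma.

\begin{proof}[Proof of Theorem~\ref{Davis}]
The zero sequence is trivial, and deleting initial zeros changes no term of \eqref{eq:strong}. So assume $x_0\ne0$; then every $r_n$ is positive. Let $u_n:=m_n^2-x_n^2\ge0$. As $2x_n\Delta x_n=\Delta(x^2-s^2)_n$, we have
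\begin{equation}\label{eq:split}
(h\cdot x)_N=A-\frac R2,\qquad\text{where}\quad
A:=\sum_{n=0}^{N-1}\frac{\Delta(m^2-s^2)_n}{2r_n},\quad
R:=\sum_{n=0}^{N-1}\frac{\Delta u_n}{r_n}.
\end{equation}

\emph{The sum $A$.} The triangle inequality, on the line and in the plane, gives
\begin{equation}\label{eq:tri}
\begin{aligned}
m_{n+1}&\le m_n+|\Delta x_n|\le r_n+s_{n+1},\\
s_{n+1}&\le\sqrt{s_n^2+(m_n+m_{n+1})^2}\le r_n+m_{n+1}.
\end{aligned}
\end{equation}
Thus Lemma~\ref{key} applies to each step of the pair $(m,s)$, and also to each step of the pair $(s,m)$. Summing over $n$ and using $r_0\le\gamma m_0=\gamma s_0$, we get
\begin{equation}\label{eq:A}
r_N+A\le\gamma\, m_N,\qquad r_N-A\le\gamma\, s_N .
\end{equation}

\emph{The sum $R$.} Since $u_0=0$, summation by parts gives
\[
R=\frac{u_N}{r_N}+\sum_{n=0}^{N-1}\frac{u_{n+1}}{r_nr_{n+1}}\,\Delta r_n .
\]
All terms are nonnegative, and $u_N/r_N\le m_N$. If $u_{n+1}\ne0$, then $m_{n+1}=m_n$, so $u_{n+1}\le m_n^2\le r_nr_{n+1}$ and $\Delta r_n\le\Delta s_n$. Therefore
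\begin{equation}\label{eq:R}
0\le R\le m_N+s_N .
\end{equation}

Inserting \eqref{eq:A} and \eqref{eq:R} in \eqref{eq:split}, we find
\[
(h\cdot x)_N\le\gamma\, m_N-r_N,\qquad 2(h\cdot x)_N\ge 2r_N-m_N-(2\gamma+1)s_N .
\]
As $r_N\ge s_N$ and $r_N\ge m_N$, this proves \eqref{eq:strong}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Put $\alpha:=a'-a\ge0$ and $\rho:=r'-r$. Since $2r\rho=r'^2-r^2-\rho^2$, the left side of \eqref{eq:key} multiplied by $2r$ equals
\[
2(a'^2-a^2)-\rho^2=4a'\alpha-(2\alpha^2+\rho^2)\le 2\alpha\,(2a'-\sqrt2\,\rho).
\]
Finally, $2a'\le a'+b'+r\le\sqrt2\,r'+r$, that is, $2a'-\sqrt2\,\rho\le\gamma r$.
\end{proof}

\begin{remark}
The same proof works for sequences in a real Hilbert space, with products read as inner products.
\end{remark}

\begin{remark}
A footnote in \cite[Section~3]{Si15} conjectures that Theorem~\ref{Davis} holds, with some constants, for the strategy $x_n/(m_n\vee s_n)$. It does, with constants $3$ and $7$. Redefine $r:=a\vee b$ and $r':=a'\vee b'$. Each step of $(m,s)$ or $(s,m)$ satisfies $b\le b'$ and $0\le\alpha\le|\Delta x_n|\le b+b'$, so $e:=b'^2-(\alpha-b)^2\ge0$. Moreover,
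\[
r'\le\sqrt{(r+\alpha)^2+e}\le r+\alpha+\frac e{2r},\qquad
e+(a'^2-b'^2)-(a^2-b^2)=2(a+b)\alpha\le4r\alpha .
\]
This gives \eqref{eq:key} with $3$ in place of $\gamma$, and the rest of the proof is unchanged.
\end{remark}

\section{Pathwise Burkholder--Gundy inequality}\label{sec:BG}

The passage to $p>1$ is Garsia's \cite{Ga73}, in the pathwise form given to it in \cite[Section~6]{BeSi15}. We include it to keep the proof of Theorem~\ref{BDG} self-contained. All sequences are set to $0$ at time $-1$. We begin with the pathwise Garsia--Neveu lemma.

\begin{lemma}\label{GN}
Let $p>1$, $c\ge0$ and $0\le v_0\le\dots\le v_N$. Suppose that real numbers $k_n^{(i)}$ satisfy
\[
v_N-v_{i-1}\le c+\sum_{n=i}^{N-1}k_n^{(i)}\Delta x_n\qquad(0\le i\le N).
\]
Then $v_N^p\le(pc)^p+(w\cdot x)_N$, where $w_n:=p^2\sum_{i=0}^n(v_i^{p-1}-v_{i-1}^{p-1})\,k_n^{(i)}$.
\end{lemma}

\begin{proof}
Split the following integral at the points $v_i$, then use the hypothesis and exchange the order of summation:
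\[
p\,v_N^p=p^2\int_0^{v_N}(v_N-t)\,d(t^{p-1})
\le p^2\sum_{i=0}^N(v_i^{p-1}-v_{i-1}^{p-1})(v_N-v_{i-1})
\le p^2c\,v_N^{p-1}+(w\cdot x)_N .
\]
By Young's inequality, $p^2c\,v_N^{p-1}\le(pc)^p+(p-1)v_N^p$.
\end{proof}

\begin{theorem}\label{BG}
Let $p>1$ and let $x_0,\dots,x_N$ be real. For $0\le i\le n\le N$ put
\[
f_n^{(i)}:=\frac{x_n-x_{i-1}}{\sqrt{[x]_n-[x]_{i-1}+\max_{i\le k\le n}(x_k-x_{i-1})^2}},
\]
\[
\varphi_n:=p^2\sum_{i=0}^n(s_i^{p-1}-s_{i-1}^{p-1})f_n^{(i)},\qquad
\psi_n:=p^2\sum_{i=0}^n(m_i^{p-1}-m_{i-1}^{p-1})f_n^{(i)} .
\]
Then
\begin{equation}\label{eq:BG}
s_N^p\le(6p)^p\,m_N^p-(\varphi\cdot x)_N,\qquad m_N^p\le(6p)^p\,s_N^p+2(\psi\cdot x)_N .
\end{equation}
\end{theorem}

\begin{proof}
Fix $i$ and let $y_j:=x_{i+j}-x_{i-1}$ for $0\le j\le N-i$. Then $[y]_{n-i}=s_n^2-s_{i-1}^2$, and the strategy that Theorem~\ref{Davis} assigns to $y$ at time $n-i$ is $f_n^{(i)}$. Also,
\[
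s_N-s_{i-1}\le\sqrt{[y]_{N-i}}\le s_N,\qquad m_N-m_{i-1}\le y_{N-i}^*\le2m_N .
\]
So \eqref{eq:Davis}, applied to $y$, yields
\[
s_N-s_{i-1}\le6m_N-\sum_{n=i}^{N-1}f_n^{(i)}\Delta x_n,\qquad
m_N-m_{i-1}\le6s_N+2\sum_{n=i}^{N-1}f_n^{(i)}\Delta x_n .
\]
Now use Lemma~\ref{GN} with $v=s$ and with $v=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BDG}]
The case $p=1$ was deduced in the introduction, so let $p>1$. If some $X_n$ is not in $L^p$, all the expectations in (BDG) are infinite, because $|X_n|\le X_N^*\le\sqrt{(N+1)[X]_N}$. Otherwise, evaluate $\varphi$ and $\psi$ along the paths of $X$. They are adapted, and they lie in $L^{p/(p-1)}$ since $|\varphi_n|\le p^2s_n^{p-1}$ and $|\psi_n|\le p^2m_n^{p-1}$. Their gains are therefore integrable with mean zero, and taking expectations in \eqref{eq:BG} gives (BDG).
\end{proof}

\section{The constant in the Burkholder--Gundy inequality}\label{sec:const}

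Theorem~\ref{BG} has the same strategies as \cite[Theorem~6.3]{BeSi15}, but the constant printed there is smaller, namely $c_p:=6^p(p-1)^{p-1}$. It comes from \cite[Lemma~6.2]{BeSi15}, which states our Lemma~\ref{GN} with $(p-1)^{p-1}c^p$ in place of $(pc)^p$. That statement fails for $N=0$, $v_0=c=1$ and $1<p<2$. Once the use of Young's inequality is corrected, the argument of \cite{BeSi15} gives $(6p)^p$, as above.

We do not prove \eqref{eq:BG} with $c_p$ for the strategies $\varphi,\psi$. We can, however, reach $c_p$ with other explicit strategies. Put
\[
M_n:=\max(0,x_0,\dots,x_n),\qquad D_n:=M_n-x_n,\qquad z_n:=\sqrt{D_n^2+s_n^2},
\]
and $g_n(x):=M_n^{p-1}(1-D_n/z_n)$. The estimate for $z$ below is in the spirit of Os\c{e}kowski's inequalities $\E|X_N|\le2\,\E\sqrt{[X]_N}$ and $\E X_N^*\le\E|X_N|+2\,\E\sqrt{[X]_N}$ from \cite{Os05}.

\begin{proposition}
For $p>1$ and any real $x_0,\dots,x_N$,
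\[
s_N^p\le c_p\,m_N^p-p^2\bigl((r^{p-1}h)\cdot x\bigr)_N,\qquad
m_N^p\le c_p\,s_N^p+p^2\bigl((g(x)-g(-x))\cdot x\bigr)_N .
\]
Consequently \textup{(BDG)} holds with $a_p=b_p=c_p$.
\end{proposition}

\begin{proof}
The minimum of $t^p/(t-1)$ over $t>1$ is $p^p/(p-1)^{p-1}$. Comparing with $t=2$ and $t=3$ shows that $(3p)^p\le c_p$ and $2(2p)^p\le c_p$. As before, we may assume $x_0\neq0$.

For the first inequality, start the sums in \eqref{eq:split} at $n=i$. Summation by parts now gives $R\ge-u_i/r_i\ge-m_i$. Also $r_i\le s_i+m_i\le r_{i-1}+2m_i$, by \eqref{eq:tri} if $i\ge1$ and trivially if $i=0$. With Lemma~\ref{key} we obtain
\[
\sum_{n=i}^{N-1}h_n\Delta x_n\le\gamma(m_N-m_i)-(r_N-r_i)+\frac{m_i}2\le3m_N-(r_N-r_{i-1}).
\]
Apply Lemma~\ref{GN} with $v=r$, $c=3m_N$ and $k^{(i)}=-h$, and use $s_N\le r_N$.

For the second inequality, we claim that
\begin{equation}\label{eq:z}
\Delta z_n\le2\,\Delta s_n-D_n\,\Delta x_n/z_n .
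\end{equation}
Drop the index $n$, mark time $n+1$ by a prime and put $d:=\Delta x_n$, so that $D'=(D-d)^+$. If $d\ge D$, then $z'=s'$, and \eqref{eq:z} reads $2sz+Dd\le z^2+zs'$. This is the sum of $2sz\le z^2+s^2$ and the Cauchy--Schwarz inequality $s^2+Dd\le zs'$. If $d<D$, then $z'^2-z^2=2d(d-D)$, so $d\,(z'-z)\le0$ and
\[
z'-z=\frac{2d^2}{z+z'}-\frac{2Dd}{z+z'}\le\frac{2d^2}{s+s'}-\frac{Dd}{z},
\]
which is \eqref{eq:z}.

Sum \eqref{eq:z} over $i\le n<N$ and add $x_N-x_i$ to both sides. Since $x_N+z_N\ge M_N$ and $x_i+z_i\le M_i+s_i\le M_{i-1}+2s_i$, we get
\[
M_N-M_{i-1}\le2s_N+\sum_{n=i}^{N-1}(1-D_n/z_n)\,\Delta x_n .
\]
Lemma~\ref{GN} gives $M_N^p\le(2p)^ps_N^p+p^2(g(x)\cdot x)_N$. Add the same inequality for $-x$, and note that $m_N=M_N(x)\vee M_N(-x)$. The last assertion follows by taking expectations as in Section~\ref{sec:BG}.
\end{proof}

\end{document}
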